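\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\n}{\mathbf n}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cc}{\leftrightarrow}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Uniqueness at every temperature]{The loop O(1) and random current
models have a unique Gibbs measure at every temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

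\begin{document}

\begin{abstract}
Hansen and Klausen proved that the loop O(1) and random current models on
$\Z^d$ have a unique Gibbs measure when the corresponding Ising model is
supercritical, and asked whether this also holds when it is subcritical. We
prove uniqueness in the subcritical regime and at the critical point, in every
dimension $d\ge2$. In the subcritical regime we also find the rate: the
largest influence of sources at distance $n$ on a box of radius $r$ is of
exact order $(r/\sqrt n)^{d-1}$ for $r_0\le r\le\sqrt n$. As a consequence of
uniqueness, $\Z_2$ lattice gauge theory on $\Z^3$ has exactly one Gibbs
measure at every coupling.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The models}
Throughout, $d\ge2$ and $|z|$ is the sup norm of $z\in\Z^d$. The box
$\Lambda_n=\{|z|\le n\}$ is viewed as a graph with edge set $E_n$, and
$\partial\Lambda_n=\{|z|=n\}$. For a set of edges $\eta$, let $\partial\eta$
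be its set of vertices of odd degree, called \emph{sources}.

Let $x=\tanh\beta\in(0,1)$. The \emph{loop O(1) model} on a finite graph $D$
with sources $A$ is
\[
\ell^A_D[\eta]\propto x^{|\eta|}\one_{\partial\eta=A},\qquad \eta\subset E(D).
\]
We only use this notation when such an $\eta$ exists. The \emph{random
current} $\bP^A_D$ is the law of independent Poisson$(\beta)$ variables
$(\n_e)_{e\in E(D)}$, conditioned on the odd part $\{e:\n_e\text{ odd}\}$
having sources $A$. The odd part has law $\ell_D^A$. Given the odd part, the
$\n_e$ are independent Poisson variables conditioned on their parities. Put
$x_c=\tanh\beta_c$, where $\beta_c$ is the critical point of the Ising model
on $\Z^d$.

For $\eta\subset E(\Z^d)$ with $\partial\eta=\emptyset$, write
\[
A_n=\partial(\eta\setminus E_n)=\partial(\eta\cap E_n)\subset\partial\Lambda_n .
\]
A probability measure on such configurations is a \emph{Gibbs measure} if, for
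every $n$, the conditional law of $\eta\cap E_n$ given $\eta\setminus E_n$ is
$\ell^{A_n}_{\Lambda_n}$. The analogous property then holds for every finite
set of edges. The Gibbs measures form a compact convex set that is preserved
by the symmetries of $\Z^d$. One of them is
$\ell=\lim_n\ell^\emptyset_{\Lambda_n}$. Gibbs measures for currents are
defined in the same way.

Let $\|\mu-\nu\|_r$ be the total variation distance between the marginals of
$\mu$ and $\nu$ on $E_r$. For $n\ge r$ define
\[
\delta_x(r,n)=\sup\big\{\|\ell^A_D-\ell\|_r:\
\Lambda_n\subset D\subset\Z^d\text{ a finite subgraph},\
A\cap\Lambda_{n-1}=\emptyset\big\}.
\]
Conditioning on the edges outside $E_n$ shows that it is enough to take
$D=\Lambda_n$. By the description of $\bP_D^A$ above, the corresponding
quantity for currents is also equal to $\delta_x(r,n)$.

The Gibbs measure is unique if and only if $\delta_x(r,n)\to0$ as
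$n\to\infty$ for every $r$. Indeed, the marginal on $E_n$ of a Gibbs measure
is a mixture of measures $\ell^A_{\Lambda_n}$. Conversely, every limit point,
as $n\to\infty$, of measures appearing in the supremum is Gibbs.

\subsection{Previous results}
\begin{itemize}
\item For $x>x_c$ and $d\ge2$, Hansen and Klausen \cite[Theorems 1.1 and
1.2]{HK} proved that both models have a unique Gibbs measure and that it is
exponentially ratio weak mixing. Gunaratnam, Panagiotis, Panis and Severo
\cite{GPPS} gave a different proof, and established local uniqueness for the
double current. Their results are also for $x>x_c$.
\item For $d=2$, uniqueness at every $x$ follows by planar duality from the
Aizenman--Higuchi theorem \cite{A80,Hi}. For $d=2$ and $x<x_c$, the
finite-volume versions of that theorem by Coquille and Velenik \cite{CV} and
by Coquille, Duminil-Copin, Ioffe and Velenik \cite{CDIV} give
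$\delta_x(r,n)=O(n^{-1/2+\varepsilon})$ for fixed $r$.
\item The free and wired limits agree at every $x$. This follows from
\cite{ADS,Bod,Ra}; see \cite[Appendix A]{HK}.
\item At $x_c$, Aizenman and Duminil-Copin \cite{ADC} for $d\ge4$, and Panis
\cite{Pa} for $d=3$, proved mixing estimates for full-space currents having at
most one distant source each. These estimates do not cover arbitrary boundary
sources.
\end{itemize}
For $d\ge3$, uniqueness for $x<x_c$ is posed as an open problem in
\cite[Question 1.3]{HK}, where it is left open even for small $x$. To our
knowledge, uniqueness at $x_c$ was also open.

\subsection{New results}

\begin{theorem}\label{thm:main}
For every $d\ge2$, every $x\in(0,1)$ and every $r\ge1$, we have
$\lim_{n\to\infty}\delta_x(r,n)=0$. Thus the loop O(1) model and the random
current on $\Z^d$ each have exactly one Gibbs measure at every temperature.
\end{theorem}

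We prove this for $x\le x_c$. The case $x>x_c$ is the theorem of \cite{HK}
quoted above. Our proof gives no rate at $x_c$. Below $x_c$ it gives the
optimal rate.

\begin{theorem}\label{thm:rate}
Let $d\ge2$ and $x<x_c$. There are $c,C,r_0>0$ such that
\begin{align*}
\delta_x(r,n)&\le C\,(r/\sqrt n)^{d-1}&&\text{for all }1\le r\le n,\\
\delta_x(r,n)&\ge c\,(r/\sqrt n)^{d-1}&&\text{for all }r_0\le r\le\sqrt n.
\end{align*}
\end{theorem}

For $d=2$ this removes the factor $n^\varepsilon$ from the bound given by
\cite{CV,CDIV}.

In the next statement, $\av{\cdot}$ is the free Ising state on $\Z^d$ and
$\sigma_A=\prod_{a\in A}\sigma_a$. As in \cite{HK}, we call $\ell$
\emph{exponentially ratio weak mixing} if there are $c,C,k>0$ such that
\[
|\ell[\cE\cap\cE']-\ell[\cE]\ell[\cE']|\le Ce^{-cn}\ell[\cE]\ell[\cE']
\]
whenever $\cE$ depends on $\Lambda_n$ and $\cE'$ on
$\Z^d\setminus\Lambda_{kn}$.

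\begin{corollary}\label{cor}
\begin{enumerate}
\item[(a)] For every $d\ge2$, every $\beta>0$ and every finite set $B$ of even
size,
\[
\lim_{n\to\infty}\ \sup_A
\left|\frac{\av{\sigma_A\sigma_B}}{\av{\sigma_A}\av{\sigma_B}}-1\right|=0,
\]
where $A$ ranges over all finite subsets of $\Z^d\setminus\Lambda_n$ of even
size.
\item[(b)] For $x<x_c$, the measure $\ell$ is not exponentially ratio weak
mixing.
\item[(c)] $\Z_2$ lattice gauge theory on $\Z^3$, with the Wilson action, has
exactly one Gibbs measure at every coupling $J>0$.
\end{enumerate}
\end{corollary}

By (b), the mixing half of the theorem of \cite{HK} does not extend below
$x_c$. Part (c) extends the uniqueness of gradient Gibbs measures in the area
law phase \cite[Section 6]{HK}. The analogue of (c) on $\Z^4$ is false, by a
theorem of Borgs \cite{Bor}.

\subsection{Outline}
We must exclude that distant sources force infinite lines to pass near the
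origin. At $x_c$ (Section~\ref{sec:crit}) there are three steps.
\begin{enumerate}
\item A Harnack inequality shows that a bounded number of lines cannot be held
near the origin.
\item If a Gibbs measure looks like $\ell$ far away in a direction $\alpha$,
then reflection in a distant hyperplane shows that all lines escaping in
direction $\alpha$ lie in one random-cluster component.
\item If there were Gibbs measures other than $\ell$, one with a translation
group of maximal rank would satisfy the hypothesis of (2) in enough directions
for (1) to apply.
\end{enumerate}
We use switching for folded currents \cite{ADTW,DP}, and a second moment bound
and the idea of regular scales from \cite{ADC}.

The proof of Theorem~\ref{thm:rate} (Section~\ref{sec:sub}) is independent of
Section~\ref{sec:crit}. It follows the plan of \cite{CV,CDIV}: reduce to
boundedly many lines, then show that they fluctuate. We obtain the
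fluctuations from a convexity estimate that does not use planarity.

Constants $c,C>0$ depend only on $d$ and $x$ unless stated otherwise, and may
change from line to line.

\section{Preliminaries}

\subsection{Standard tools}
Let $D$ be a finite multigraph with edge weights $y_e\in[0,1]$. All weights
equal $x$ unless stated otherwise. Put $y^\eta=\prod_{e\in\eta}y_e$ and
\[
Z_D(A;\cE)=\sum_{\partial\eta=A}y^\eta\one_\cE(\eta),\qquad
Z_D(A)=\sum_{\partial\eta=A}y^\eta .
\]
The Ising model with couplings $\beta_e=\tanh^{-1}y_e$ has
$\av{\sigma_A}_D=Z_D(A)/Z_D(\emptyset)$. We write $uv$ for $\{u\}\sd\{v\}$,
and set $G_D(u,v)=\av{\sigma_u\sigma_v}_D$ and
$G(z)=\lim_nG_{\Lambda_n}(0,z)$.

\smallskip\noindent\emph{Griffiths' inequalities.} We have
$\av{\sigma_{A\sd B}}_D\ge\av{\sigma_A}_D\av{\sigma_B}_D$. Correlations
increase when edges are added or vertices are identified. In particular,
$G_D(u,v)\ge x^{\operatorname{dist}_D(u,v)}$ when all weights are $x$.

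\smallskip\noindent\emph{The random-cluster coupling} (\cite{GJ},
\cite[Theorem 3.2]{ADTW}, \cite[Section 2]{HK}). Let $\phi_D$ be the
random-cluster measure with cluster weight $2$ and $p_e=2y_e/(1+y_e)$. We use
its FKG inequality, its monotonicity in $D$ and its domain Markov property
\cite{Gr}. Let $\cF_A$ be the increasing event that every cluster contains an
even number of points of $A$. Then $\phi_D[\cF_A]=\av{\sigma_A}_D$.

Sample $\eta$ from $\ell^A_D$, and form $\omega$ by adding each edge $e$ to
$\eta$ independently with probability $y_e$. We call this \emph{sprinkling}.
Then $\omega$ has law $\phi_D[\,\cdot\mid\cF_A]$. Given $\omega$, the
configuration $\eta$ is uniform among the subgraphs of $\omega$ with sources
$A$. For an edge $e$ with endpoints $u,v$ and weight $x$, splitting
$Z_D(A)$ and $Z_D(A\sd uv)$ according to the state of $e$ gives
\begin{equation}\label{eq:edge}
\phi_D[e\in\omega\mid\cF_A]=\frac{x}{1+x}
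\Big(1+\frac{\av{\sigma_{A\sd uv}}_D}{\av{\sigma_A}_D}\Big).
\end{equation}

\smallskip\noindent\emph{The switching lemma} (\cite{A82},
\cite[Lemma 2.2]{ADS}). Let $D'$ be a subgraph of $D$ containing $u$ and $v$.
For every event $\cE$ depending on the sum of the two currents,
\begin{equation}\label{eq:switch}
\av{\sigma_A}_D\;\bP^A_D\otimes\bP^\emptyset_{D'}[\cE,\ u\cc v\text{ in }D']
=\av{\sigma_{A\sd uv}}_D\,G_{D'}(u,v)\;
\bP_D^{A\sd uv}\otimes\bP^{uv}_{D'}[\cE].
\end{equation}
Here connections use the edges on which the sum is positive. We write
$\bP^{A,B}=\bP_D^A\otimes\bP_D^B$. Two consequences are
\begin{align}
G_D(a,b)\,\bP^{ab,\emptyset}[a\cc z]&=G_D(a,z)G_D(z,b),\label{eq:onept}\\
\av{\sigma_S}_D&\le\sum_{a\in S\setminus\{u\}}G_D(u,a)
\av{\sigma_{S\setminus\{u,a\}}}_D\qquad(u\in S).\label{eq:gauss}
\end{align}
The second holds because the source $u$ is connected to another source.

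\subsection{Recognising $\ell$}
Let $\phi=\lim_n\phi_{\Lambda_n}$ be the free random-cluster measure. If
$\omega$ is obtained from any random $\eta$ by sprinkling with parameter $x$,
then for each finite set of edges $F$,
\[
\PP[\omega\cap F=\emptyset]=(1-x)^{|F|}\,\PP[\eta\cap F=\emptyset].
\]
So the law of $\omega$ determines that of $\eta$. This identity also shows
that the limit $\ell$ exists, that it is invariant under the symmetries of
$\Z^d$, and that
$\ell[\eta\cap F=\emptyset]\ge\phi[\omega\cap F=\emptyset]>0$.

For a Gibbs measure $\mu$, let $\PP_\mu$ be the joint law of $\eta\sim\mu$ and
its sprinkling $\omega$. Define
\[
\Delta_e(\mu)=\PP_\mu[e\in\omega]-\phi[e\in\omega].
\]
This is a continuous affine function of $\mu$.

\begin{lemma}\label{lem:crit}
Let $\mu,\mu_1,\mu_2,\dots$ be Gibbs measures.
\begin{enumerate}
\item[(a)] $\Delta_e(\mu)\ge0$ for all $e$. Equality holds for all $e$ if and
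only if $\mu=\ell$.
\item[(b)] If $\mu\le K\ell$ for some finite $K$, then $\mu=\ell$.
\item[(c)] If $\frac1n\sum_{k\le n}\mu_k\to\ell$, then $\mu_k\to\ell$ along a
subsequence.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The law of $\omega\cap E_n$ is a mixture of measures
$\phi_{\Lambda_n}[\,\cdot\mid\cF_A]$, each of which dominates
$\phi_{\Lambda_n}$ by FKG. So the law of $\omega$ dominates $\phi$. Two
stochastically ordered laws with the same edge marginals are equal.

(b) We may take $K>1$. Then $\mu'=(K\ell-\mu)/(K-1)$ is Gibbs, and
$\Delta_e(\mu)+(K-1)\Delta_e(\mu')=0$. Apply (a).

(c) Enumerate the edges as $f_1,f_2,\dots$ and put
$\Delta=\sum_i2^{-i}\Delta_{f_i}\ge0$. The averages of $\Delta(\mu_k)$ tend to
zero, so $\Delta(\mu_k)\to0$ along a subsequence. By (a), every limit point of
this subsequence is $\ell$.
\end{proof}

\section{The critical point}\label{sec:crit}

We use three known facts at $x=x_c$. Write $g(m)=G(me_1)$.
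\begin{enumerate}
\item[(C1)] $G(z)\to0$ as $|z|\to\infty$. The two-point function of
$\Lambda_M$ with all of $\partial\Lambda_M$ identified converges pointwise to
$G$. This is continuity of the phase transition: see \cite{Ya} for $d=2$ and
\cite{ADS} for $d\ge3$.
\item[(C2)] $g$ is nonincreasing and $g(\|z\|_1)\le G(z)\le g(|z|)$
\cite{MMS}.
\item[(C3)] $g(m)\ge cm^{1-d}$ for $m\ge1$. This is Simon's bound \cite{Si}
combined with (C2).
\end{enumerate}

\subsection{Reflections}
Let
\[
\cR=\{\pm2e_i\}\cup\{\pm e_i\pm e_j:i<j\},\qquad|\cR|=2d^2 .
\]
For $\alpha\in\cR$ put $t_\alpha(z)=2(z\cdot\alpha)/(\alpha\cdot\alpha)$. This
function is integer valued on $\Z^d$ and changes by at most one along an edge.
For $k\in\Z$, the reflection
\[
\theta_{\alpha,k}(z)=z+(k-t_\alpha(z))\alpha
\]
in the hyperplane $H_{\alpha,k}=\{t_\alpha=k\}$ is an automorphism of $\Z^d$.

For every proper linear subspace $W$ of $\R^d$ and every $k$,
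\begin{equation}\label{eq:bounded}
\{z\in\Z^d:t_\alpha(z)\le k\text{ for all }\alpha\in\cR\setminus W\}
\quad\text{is finite.}
\end{equation}
Indeed, some $e_i$ is not in $W$, and then for each $j\ne i$ one of
$e_j\pm e_i$ is not in $W$. So $\cR\setminus W$ spans $\R^d$. It is also
symmetric under $\alpha\mapsto-\alpha$, which gives \eqref{eq:bounded}.

The next lemma is the switching argument for folded currents. The source set
$A$ need not be symmetric.

\begin{lemma}\label{lem:reflect}
Let $\theta=\theta_{\alpha,k}$ and $H=H_{\alpha,k}$. Let $Q$ be a finite
weighted subgraph of $\Z^d$ that is invariant, with its weights, under
$\theta$. Let $D$ be any finite weighted multigraph containing $Q$, and let
$S\subset V(Q)\cap\{t_\alpha<k\}$. Then for every $A$,
\[
Z_D\big(A;\text{ each }u\in S\text{ is joined to $H$ in }\eta\cap E(Q)\big)
\le Z_D(A\sd S\sd\theta S).
\]
\end{lemma}

\begin{proof}
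By continuity we may assume $y_e=\tanh\beta_e<1$ for all $e$. Give a current
the weight $\prod_e\beta_e^{\n_e}/\n_e!$. The currents with odd part $\eta$
have total weight $y^\eta\prod_e\cosh\beta_e$. So it is enough to compare
weights of currents.

Let $E^-$ be the set of edges of $Q$ with an endpoint in $\{t_\alpha<k\}$. It
is disjoint from $\theta E^-$. Fix the values of $\n$ outside
$E^-\cup\theta E^-$, and fix $m_e=\n_e+\n_{\theta e}$ for $e\in E^-$. Let
$\mathcal M$ be the multigraph with $m_e$ labelled copies of each $e\in E^-$.
Given these data, the weight of $\n$ is proportional to
$\prod_{e\in E^-}\binom{m_e}{\n_e}$. This is the number of subgraphs
$\mathcal N\subset\mathcal M$ containing $\n_e$ copies of each $e$.

Suppose that some current with these data contributes to the left side. A path
from $u\in S$ in $Q$, stopped when it first reaches $H$, uses only edges of
$E^-$. So each $u\in S$ is joined to $H$ in $\mathcal M$. Choose such paths as
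a function of $\mathcal M$, and let $\mathcal K$ be their sum modulo two. Then
$\partial\mathcal K=S\cup S_0$ with $S_0\subset H$. The bijection
$\mathcal N\mapsto\mathcal N\sd\mathcal K$ changes the sources of the current
by $\partial\mathcal K\sd\theta\partial\mathcal K=S\sd\theta S$. Summing over
the fixed data proves the lemma.
\end{proof}

\subsection{Two distant sources}

\begin{lemma}\label{lem:cap}
Let $D$ be a finite connected multigraph and $V$ a nonempty set of vertices.
Put $I_D(V)=|V|^{-2}\sum_{u,v\in V}G_D(u,v)$. Then for all vertices $a,b$,
\[
\min_{u\in V}G_D(a,u)\,\min_{u\in V}G_D(b,u)\le2\,I_D(V)\,G_D(a,b).
\]
\end{lemma}

\begin{proof}
We use the following bound from \cite[Proposition A.3]{ADC}:
\begin{equation}\label{eq:twopt}
G_D(a,b)\bP^{ab,\emptyset}[a\cc u,\ a\cc v]
\le G_D(u,v)\big(G_D(a,u)G_D(v,b)+G_D(a,v)G_D(u,b)\big).
\end{equation}
Since we need it on general graphs, we recall the proof. By
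\eqref{eq:switch}, the left side equals
$G_D(a,u)G_D(u,b)\bP^{au,ub}[u\cc v]$. Let $S$ be the cluster of $v$ in the
sum of the two currents. Let $D-S$ be $D$ with these vertices removed, and put
\[
X=\one_{a,u\notin S}\frac{G_{D-S}(a,u)}{G_D(a,u)},\qquad
Y=\one_{u,b\notin S}\frac{G_{D-S}(u,b)}{G_D(u,b)} .
\]
Both lie in $[0,1]$. Summing over the value of $S$ shows that the
probabilities of $u\notin S$ under $\bP^{au,ub}$, $\bP^{au,\emptyset}$ and
$\bP^{\emptyset,ub}$ are the expectations under $\bP^{\emptyset,\emptyset}$ of
$XY$, $X$ and $Y$, respectively. Since $1-XY\le(1-X)+(1-Y)$,
\[
\bP^{au,ub}[u\cc v]\le\bP^{au,\emptyset}[u\cc v]+\bP^{\emptyset,ub}[u\cc v].
\]
Now \eqref{eq:onept} gives \eqref{eq:twopt}.

Under $\bP^{ab,\emptyset}$, let
$T=\sum_{u\in V}\one_{a\cc u}/(G_D(a,u)G_D(u,b))$. By \eqref{eq:onept} and
\eqref{eq:twopt},
\[
\EE T=\frac{|V|}{G_D(a,b)},\qquad
\EE T^2\le\frac2{G_D(a,b)}\sum_{u,v\in V}\frac{G_D(u,v)}{G_D(a,v)G_D(u,b)} .
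\]
The lemma follows from $(\EE T)^2\le\EE T^2$.
\end{proof}

Let $\mathcal D_M$ be the set of multigraphs obtained from $\Lambda_M$ by
choosing a partition of $\partial\Lambda_M$ and identifying the vertices in
each block. We call the blocks \emph{boundary vertices}. At $x_c$, Griffiths'
inequalities and (C1) give, for fixed $u$ and $v$,
\begin{equation}\label{eq:unif}
\max_{D\in\mathcal D_M}|G_D(u,v)-G(v-u)|\longrightarrow0\qquad(M\to\infty).
\end{equation}

\begin{lemma}[Harnack inequality]\label{lem:harnack}
Let $x=x_c$. There is $c_0>0$, depending only on $d$, with the following
property. For each $u\in\Z^d$ and all sufficiently large $M$, every
$D\in\mathcal D_M$ and every boundary vertex $a$ of $D$ satisfy
\[
G_D(a,u)\ge c_0\,G_D(a,0).
\]
\end{lemma}

\begin{proof}
Write $h=G_D(a,\cdot)$.

\emph{Step 1: one reflection.} Fix $w\in\Z^d$, an integer $k\ge1$ and a proper
subspace $W$. We claim that for $M$ large,
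\begin{equation}\label{eq:move}
h(w)\le\sum_{\alpha\in\cR\setminus W}h(w+k\alpha).
\end{equation}
Let $P$ be the translate by $w$ of the finite set in \eqref{eq:bounded}. A
configuration with sources $\{a,w\}$ contains a path from $w$ to $a$. For $M$
large this path leaves $P$. Before doing so, it reaches the hyperplane
$H_{\alpha,t_\alpha(w)+k}$ for some $\alpha\in\cR\setminus W$. The reflection
$\theta$ in this hyperplane sends $w$ to $w+k\alpha$. Apply
Lemma~\ref{lem:reflect} with $S=\{w\}$ and with $Q$ the graph induced on
$P\cup\theta P$, which lies in $\Lambda_{M-1}$ for $M$ large. Summing over
$\alpha$ gives \eqref{eq:move}.

\emph{Step 2: a regular scale.} By (C3), $R^{d-1/2}g(R)\to\infty$. So there
are arbitrarily large $R$ such that $m^{d-1/2}g(m)\le R^{d-1/2}g(R)$ for all
$1\le m\le R$. For such $R$, (C2) and (C3) give
\begin{equation}\label{eq:regular}
\sum_{z\in\Lambda_R}G(z)\le1+CR^{d-1/2}g(R)\sum_{m=1}^Rm^{-1/2}\le CR^dg(R).
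\end{equation}
Fix such an $R\ge\max(8d,2\|u\|_1)$, and put $n=\lfloor R/(4d)\rfloor$.

\emph{Step 3: $h$ is large on a set of positive density.} Let
\[
V=\{w:\|w\|_1\le R/2,\ h(w)\ge(2d^2)^{-d}h(0)\}.
\]
Given $(k_1,\dots,k_d)\in\{1,\dots,n\}^d$, start from $w_0=0$. For
$i=1,\dots,d$, apply \eqref{eq:move} with $w=w_{i-1}$, $k=k_i$ and
$W=\operatorname{span}(\alpha_1,\dots,\alpha_{i-1})$. This gives
$\alpha_i\in\cR\setminus W$ such that $w_i=w_{i-1}+k_i\alpha_i$ satisfies
$h(w_i)\ge h(w_{i-1})/(2d^2)$. Only finitely many instances of
\eqref{eq:move} can occur, so they all hold for $M$ large.

Since $\|w_d\|_1\le2dn\le R/2$, we have $w_d\in V$. At least $n^d/(2d^2)^d$ of
the tuples produce the same sequence $(\alpha_1,\dots,\alpha_d)$. This sequence
is linearly independent, so these tuples give distinct points $w_d$. Hence
$|V|\ge cR^d$.

\emph{Step 4: conclusion.} Take $M$ so large that
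$G(v-w)\le G_D(v,w)+\frac12G(v-w)$ and $G_D(v,w)\le2G(v-w)$ for all
$v,w\in\Lambda_R$. This is possible by \eqref{eq:unif}. By
\eqref{eq:regular} and Step 3, $I_D(V)\le Cg(R)$. For $w\in V$ we have
$\|u-w\|_1\le R$, so $G_D(u,w)\ge g(R)/2$ by (C2). Lemma~\ref{lem:cap} with
$b=u$ gives
\[
(2d^2)^{-d}\,h(0)\,g(R)/2\le Cg(R)\,h(u).
\]
The constant $C$ depends only on $d$.
\end{proof}

\begin{lemma}\label{lem:eps}
Let $x=x_c$. Let $\varepsilon_M$ be the maximum of
$G_D(a,0)G_D(0,b)/G_D(a,b)$ over $D\in\mathcal D_M$ and boundary vertices
$a,b$. Then $\varepsilon_M\to0$.
\end{lemma}

\begin{proof}
Fix $s$. Apply Lemma~\ref{lem:cap} with $V=\Lambda_s$, and
Lemma~\ref{lem:harnack} at each point of $\Lambda_s$. With \eqref{eq:unif}
this gives
\[
\limsup_{M\to\infty}\varepsilon_M
\le\frac{2}{c_0^2|\Lambda_s|^2}\sum_{u,v\in\Lambda_s}G(v-u).
\]
The right side tends to zero as $s\to\infty$, by (C1).
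\end{proof}

\subsection{Boundedly many lines}
Under $\PP_\mu$, let $N_M$ be the number of clusters of $\omega\setminus E_M$
that meet $\Lambda_M$ and contain an infinite cluster of $\eta\setminus E_M$.

\begin{proposition}\label{prop:finite}
Let $x=x_c$ and let $\mu$ be a Gibbs measure. Suppose that there is a finite
$K$ such that $N_M\le K$ almost surely for every $M$. Then $\mu=\ell$.
\end{proposition}

\begin{proof}
Fix an edge $e$ with endpoints $u,v$, and take $n>M$ with
$u,v\in\Lambda_{M-1}$. Partition $\partial\Lambda_M$ according to connectivity
in $\omega'=\omega\cap(E_n\setminus E_M)$. Let $D\in\mathcal D_M$ be the
resulting multigraph, and let $A$ be the set of blocks that contain an odd
number of points of $A_M$.

The subgraph $\eta\cap(E_n\setminus E_M)$ of $\omega'$ has sources
$A_M\cup A_n$. So a block belongs to $A$ exactly when its cluster in $\omega'$
contains an odd number of points of $A_n$. Thus $(D,A)$ is a function of
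$(A_n,\omega')$. Given $A_n$, the law of $\omega\cap E_n$ is
$\phi_{\Lambda_n}[\,\cdot\mid\cF_{A_n}]$. By the domain Markov property, the
law of $\omega\cap E_M$ given $(A_n,\omega')$ is therefore
$\phi_D[\,\cdot\mid\cF_A]$.

Apply \eqref{eq:gauss} first at $u$ and then at $v$, and use
$\av{\sigma_A}_D\ge G_D(a,b)\av{\sigma_{A\setminus\{a,b\}}}_D$. This gives
\[
\frac{\av{\sigma_{A\sd uv}}_D}{\av{\sigma_A}_D}
\le G_D(u,v)+\sum_{\substack{a,b\in A\\a\ne b}}
\frac{G_D(u,a)G_D(v,b)}{G_D(a,b)}
\le G_D(u,v)+C_e|A|^2\varepsilon_M,
\]
where $C_e=x^{-\|u\|_1-\|v\|_1}$. By \eqref{eq:edge},
\[
\PP_\mu[e\in\omega]\le\frac x{1+x}
\Big(1+\max_{D\in\mathcal D_M}G_D(u,v)+C_eK^2\varepsilon_M\Big)
+\PP_\mu[|A|>K].
\]

For fixed $M$ and all large $n$, the partition coincides with the one induced
by $\omega\setminus E_M$. A finite cluster of $\eta\setminus E_M$ contains an
even number of points of $A_M$. So for large $n$, each block in $A$ meets an
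infinite cluster of $\eta\setminus E_M$, and $|A|\le N_M$. Hence
$\PP_\mu[|A|>K]\to0$ as $n\to\infty$.

Now let $M\to\infty$. By \eqref{eq:unif}, Lemma~\ref{lem:eps} and
\eqref{eq:edge},
\[
\PP_\mu[e\in\omega]\le\frac x{1+x}(1+G(v-u))=\phi[e\in\omega].
\]
Lemma~\ref{lem:crit}(a) gives $\mu=\ell$.
\end{proof}

\subsection{Lines escaping in the same direction}
Call a cluster \emph{$\alpha$-unbounded} if $t_\alpha$ is unbounded above on
it. The next proposition holds at every temperature.

\begin{proposition}\label{prop:direction}
Let $x\in(0,1)$, let $\mu$ be a Gibbs measure and let $\alpha\in\cR$. Suppose
that the law under $\mu$ of the translate $\eta-k\alpha$ converges to $\ell$
along some sequence $k\to+\infty$. Then for every $M$, $\PP_\mu$-almost
surely, all $\alpha$-unbounded clusters of $\eta\setminus E_M$ lie in a single
cluster of $\omega\setminus E_M$.
\end{proposition}

\begin{proof}
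Write $\theta_k=\theta_{\alpha,k}$. All limits in $k$ are taken along the
given sequence.

\emph{Step 1: asymptotic independence.} We claim that for bounded measurable
$\varphi$ and local $\psi$,
\begin{equation}\label{eq:indep}
\mu[\varphi(\eta)\psi(\theta_k\eta)]\longrightarrow\mu[\varphi]\,\ell[\psi].
\end{equation}
We have $\theta_k\eta=\theta_0(\eta-k\alpha)$, and $\ell$ is
$\theta_0$-invariant. So the law of $\theta_k\eta$ tends to $\ell$. Let
$\mathcal C$ be a local event with $\mu[\mathcal C]>0$, and let $\nu$ be a
limit point of the laws of $\theta_k\eta$ under $\mu[\,\cdot\mid\mathcal C]$.
For each $n$, the set $\theta_kE_n$ is eventually disjoint from the support of
$\mathcal C$. Hence $\nu$ is Gibbs. Also $\nu\le\ell/\mu[\mathcal C]$, so
$\nu=\ell$ by Lemma~\ref{lem:crit}(b). This proves \eqref{eq:indep} for local
$\varphi$. The general case follows by approximation in $L^1(\mu)$.

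\emph{Step 2: local changes of sources and weights.} Let $y_e\in[0,1]$ be
weights equal to $x$ on all but finitely many edges. Let $B$ be a finite set
of vertices of even size, and $\gamma$ a finite set of edges with
$\partial\gamma=B$. Identifying edge sets with their indicators, and with
$0^0=1$, define
\[
\Phi_{y,\gamma}(\eta)=\prod_ey_e^{(\eta\sd\gamma)_e}x^{-\eta_e},\qquad
\cZ_y(B;\cE)=\mu\big[\Phi_{y,\gamma}(\eta)\one_\cE(\eta\sd\gamma)\big].
\]
The function $\Phi_{y,\gamma}$ is local. If $E_n$ contains $\gamma$ and all
edges with $y_e\ne x$, the Gibbs property gives
\begin{equation}\label{eq:mixture}
\cZ_y(B;\cE)=\mu\bigg[\frac1{Z_{\Lambda_n}(A_n)}
\sum_{\substack{\zeta\subset E_n\\\partial\zeta=A_n\sd B}}
y^\zeta\,\one_\cE\big(\zeta\cup(\eta\setminus E_n)\big)\bigg],
\end{equation}
where the denominator has weights $x$. In particular $\cZ_y(B;\cE)$ does not
depend on the choice of $\gamma$.

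Write $\cZ_y(B)$ for the total mass. When it is positive, let $\PP^B_y$ be the
law of the following pair $(\eta,\omega)$: the configuration $\eta$ has law
$\cZ_y(B;\cdot)/\cZ_y(B)$, and $\omega$ is its sprinkling with parameters $y$.
Finally, let $G_y$ be the limit of the two-point functions of $\Lambda_n$ with
weights $y$. If $\pi$ is a path from $u$ to $v$, then
$\ell=\lim_n\ell^\emptyset_{\Lambda_n}$ gives
\begin{equation}\label{eq:Gy}
G_y(u,v)=\ell[\Phi_{y,\pi}]\,/\,\ell[\Phi_{y,\emptyset}].
\end{equation}
The denominator is positive because $\ell[\eta\cap F=\emptyset]>0$ for finite
$F$.

\emph{Step 3: the key inequality.} Fix $u\ne v$, and let $\cU$ be the event
that the $\eta$-clusters of $u$ and $v$ are both $\alpha$-unbounded. We claim
that whenever $\cZ_y(B)>0$,
\begin{equation}\label{eq:key}
\PP^B_y[\cU]\le\PP^B_y[u\cc v\text{ in }\omega].
\end{equation}
Take $k$ so large that $\gamma$, $\pi$ and all edges with $y_e\ne x$ lie in
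$\{t_\alpha<k\}$. Define $y^k_e=y_e\,y_{\theta_ke}/x$. These weights repeat the
modification on the other side of $H_{\alpha,k}$, and they are
$\theta_k$-invariant. On $\cU$, both $u$ and $v$ are joined to
$H_{\alpha,k}$. Apply Lemma~\ref{lem:reflect} to the sum in
\eqref{eq:mixture}, with $S=\{u,v\}$, a finite $\theta_k$-invariant graph $Q$,
and $\Lambda_n\supset Q$. Letting $Q\uparrow\Z^d$ gives
\[
\cZ_{y^k}(B;\cU)\le\cZ_{y^k}\big(B\sd uv\sd\theta_k(uv)\big).
\]
On the right, use the edge set $\gamma\sd\pi\sd\theta_k\pi$. The inequality
becomes
\[
\mu\big[\Phi_{y,\gamma}(\eta)\one_\cU(\eta\sd\gamma)\,
\Phi_{y,\emptyset}(\theta_k\eta)\big]
\le\mu\big[\Phi_{y,\gamma\sd\pi}(\eta)\,\Phi_{y,\pi}(\theta_k\eta)\big].
\]
Let $k\to\infty$. By \eqref{eq:indep} and \eqref{eq:Gy},
\begin{equation}\label{eq:key1}
\cZ_y(B;\cU)\le\cZ_y(B\sd uv)\,G_y(u,v).
\end{equation}

Next let $D$ be $\Lambda_n$ with weights $y$. The events $\cF_{A\sd uv}$ and
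$\cF_A$ coincide on $\{u\cc v\}$. So FKG gives, for every $A$,
\[
Z_D(A\sd uv)\,G_D(u,v)\le Z_D(\emptyset)\,\phi_D[\cF_A,\ u\cc v].
\]
By the random-cluster coupling, the right side is the sum, over $\zeta$ with
$\partial\zeta=A$, of $y^\zeta$ times the probability that the sprinkling of
$\zeta$ joins $u$ to $v$ in $\Lambda_n$. Take $A=A_n\sd B$, insert this in
\eqref{eq:mixture}, and let $n\to\infty$. We obtain
\[
\cZ_y(B\sd uv)\,G_y(u,v)\le\cZ_y(B)\,\PP_y^B[u\cc v\text{ in }\omega].
\]
Together with \eqref{eq:key1}, this proves \eqref{eq:key}.

\emph{Step 4: conditioning.} Consider $\PP^B_x$, where all weights are $x$.
For $F\subset E_r$,
\[
\PP_x^B[\omega\cap E_r=F\mid\eta]
=x^{|F|}(1-x)^{|E_r\setminus F|}\prod_{e\in\eta\cap E_r}\frac{\one_{e\in F}}x .
\]
Therefore $\PP_x^B$ conditioned on $\omega\cap E_r=F$ equals $\PP_y^B$, where
$y=\one_F$ on $E_r$ and $y=x$ elsewhere. So \eqref{eq:key} holds for
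$\PP_x^B$ conditionally on $\omega\cap E_r$. Sum over those $F$ that do not
join $u$ to $v$. This gives
\[
\PP^B_x[\cU,\ u\nleftrightarrow v\text{ in }\omega]
\le\PP^B_x[u\cc v\text{ in $\omega$ but not in }\omega\cap E_r].
\]
Letting $r\to\infty$, we find that for all $B,u,v$,
\begin{equation}\label{eq:null}
\PP^B_x[\cU,\ u\nleftrightarrow v\text{ in }\omega]=0.
\end{equation}

Suppose that the proposition fails for some $M$. Then there are $u,v$ and
$\gamma\subset E_M$ such that the following has positive probability under
$\PP_\mu$: we have $\eta\cap E_M=\gamma$, the clusters of $u$ and $v$ in
$\eta\setminus E_M$ are $\alpha$-unbounded, and $u\nleftrightarrow v$ in
$\omega\setminus E_M$. On this event $\eta\sd\gamma=\eta\setminus E_M$. The
function $\Phi_{x,\gamma}$ is strictly positive, and sprinkling adds no edge
of $E_M$ with probability $(1-x)^{|E_M|}$, independently of everything else.
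So the probability in \eqref{eq:null} is positive for $B=\partial\gamma$. This
is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} at $x_c$}
Suppose that there are Gibbs measures other than $\ell$. Among them choose
$\mu$ for which the group $L\subset\Z^d$ of translations preserving $\mu$ has
the largest rank. Let $W$ be the linear span of $L$. We show that
$N_M\le2d^2$ almost surely for every $M$. Proposition~\ref{prop:finite} then
gives $\mu=\ell$, a contradiction.

\emph{Case 1: $W\ne\R^d$.} Let $\alpha\in\cR\setminus W$, and let $\mu_k$ be
the law of $\eta-k\alpha$. Every limit point of $\frac1n\sum_{k\le n}\mu_k$ is
a Gibbs measure invariant under $L+\Z\alpha$. This group has larger rank than
$L$, so the limit point is $\ell$. By Lemma~\ref{lem:crit}(c), $\mu_k\to\ell$
along a subsequence. Thus Proposition~\ref{prop:direction} applies to every
$\alpha\in\cR\setminus W$. By \eqref{eq:bounded}, every infinite cluster of
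$\eta\setminus E_M$ is $\alpha$-unbounded for one of these $\alpha$. Hence
$N_M\le|\cR|=2d^2$.

\emph{Case 2: $W=\R^d$.} We use the argument of Burton and Keane \cite{BK}.
Suppose that $N_M\ge3$ with positive probability. The sprinkling in $E_M$ is
independent of $N_M$. So with positive probability $E_M\subset\omega$ and at
least three infinite clusters of $\omega\setminus E_M$ meet $\Lambda_M$.

Choose $q>2M$ with $q\Z^d\subset L$. For each $z\in q\Z^d$, contract the box
$z+\Lambda_M$ to a point if all its edges are in $\omega$. When the translate
by $z$ of the event above occurs, this point is a trifurcation: removing it
splits its cluster into at least three infinite parts. The expected number of
these trifurcations in $\Lambda_n$ is of order $n^d$. The Burton--Keane
counting lemma bounds their number deterministically by $O(n^{d-1})$. This is
impossible, so $N_M\le2$ almost surely. \qed

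\section{The subcritical rate}\label{sec:sub}

In this section $x<x_c$ and all graphs $D$ are finite subgraphs of $\Z^d$. In
particular $G_D(u,v)\le G(v-u)$.

\subsection{Ornstein--Zernike estimates}
By \cite{ABF}, $G$ decays exponentially. So $\chi=\sum_zG(z)$ is finite.
Campanino, Ioffe and Velenik \cite[Theorems A and B]{CIV} proved that
\[
c|z|^{-(d-1)/2}e^{-\tau(z)}\le G(z)\le C|z|^{-(d-1)/2}e^{-\tau(z)}
\qquad(z\ne0),
\]
where the norm $\tau$ is the support function of a convex body whose boundary
is analytic and has positive Gaussian curvature. Consequently $\tau$ is smooth
away from $0$, and its Hessian at $z$ is positive definite on $z^\perp$. We
need two consequences:
\begin{align}
G(z)^2&\le C\,G(z+w)G(z-w)&&\text{if }|w|^2\le|z|,\label{eq:OZ1}\\
\frac{G(ne_1+z)G(ne_1-z)}{G(2ne_1)}&\le Cn^{-(d-1)/2}e^{-c|z|/\sqrt n}
&&\text{if }z\perp e_1,\ |z|\ge\sqrt n.\label{eq:OZ2}
\end{align}
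For \eqref{eq:OZ1}, homogeneity and smoothness give
$\tau(z+w)+\tau(z-w)-2\tau(z)\le C|w|^2/|z|$ when $|w|\le|z|/2$. This covers
all but finitely many pairs $(z,w)$. For \eqref{eq:OZ2}, the function
$z\mapsto\tau(e_1+z)$ on $e_1^\perp$ is even and convex, with positive
definite Hessian at $0$. Hence
$\tau(ne_1+z)-n\tau(e_1)\ge c\min(|z|^2/n,|z|)$, which is at least
$c|z|/\sqrt n$ when $|z|\ge\sqrt n$.

\subsection{Walks}
We recall the classical backbone exploration and its chain rule
\cite{A82,AF}. Fix an ordering of the edges of $\Z^d$. Let
$\eta\sim\ell_D^A$, let $a\in A$, and let $T\supset A\setminus\{a\}$ be a set
of vertices. The \emph{walk from $a$ with target $T$} starts at $a$ and stops
as soon as it is in $T$. At any other vertex, it reveals the unrevealed
incident edges in order until it finds one in $\eta$, and then crosses that
edge. Such an edge exists by parity.

The trajectory $\gamma$ determines the set $F$ of revealed edges. Suppose that
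$\gamma$ ends at $z$. Given $\gamma$, the unrevealed configuration has law
$\ell^{A\sd az}_{D\setminus F}$, and
\begin{equation}\label{eq:walk}
\av{\sigma_A}_D\,\ell^A_D[\text{the walk is }\gamma]
=q_D(\gamma)\av{\sigma_{A\sd az}}_{D\setminus F},\qquad
q_D(\gamma)=x^{|\gamma|}\frac{Z_{D\setminus F}(\emptyset)}{Z_D(\emptyset)}.
\end{equation}
The trajectory $\gamma$ visits $z$ only at its end, so it is also a possible
trajectory for sources $az$ and target $\{z\}$. Applying \eqref{eq:walk} to
that case shows that the sum of $q_D(\gamma)$ over the trajectories ending at
$z$ is at most $G_D(a,z)$.

We can run further walks in the unrevealed configuration. Each starts from a
current source and has a target containing all other current sources. Suppose
that the starting point and target of each walk are determined by the
endpoints of the earlier ones. Induction and Griffiths' inequalities give the
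\emph{chain rule}
\begin{equation}\label{eq:chain}
\ell_D^A[\text{walk $i$ goes from $a_i$ to $z_i$ for all }i\le j]
\le\frac{\av{\sigma_{A'}}_D}{\av{\sigma_A}_D}\prod_{i\le j}G_D(a_i,z_i),
\end{equation}
where $A'=A\sd a_1z_1\sd\cdots\sd a_jz_j$. A walk that visits $z$ can be split
into two walks at its first visit to $z$. For example, the walk from $a$ to
$b$ under $\ell_D^{ab}$ satisfies
\begin{equation}\label{eq:visit}
\ell^{ab}_D[\text{the walk visits }z]\le G_D(a,z)G_D(z,b)/G_D(a,b).
\end{equation}

\begin{lemma}\label{lem:free}
Suppose that $\Lambda_s\subset D$.
\begin{enumerate}
\item[(a)] If $|u|,|v|\le3s/4$, then $G(v-u)-G_D(u,v)\le Ce^{-cs}$.
\item[(b)] If $s\ge2r$, then $\|\ell^\emptyset_D-\ell\|_r\le Ce^{-cs}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $N$ with $D\subset\Lambda_N$. We may assume that $s$ is large.

(a) By \eqref{eq:switch}, the ratio $G_{\Lambda_s}(u,v)/G_{\Lambda_N}(u,v)$ is
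the probability under
$\bP^{uv}_{\Lambda_N}\otimes\bP^\emptyset_{\Lambda_s}$ that $u\cc v$ in
$\Lambda_s$. If this connection fails, the walk from $u$ to $v$ in the odd
part of the first current visits $\partial\Lambda_s$. By \eqref{eq:visit},
\[
G_{\Lambda_N}(u,v)-G_{\Lambda_s}(u,v)
\le\sum_{z\in\partial\Lambda_s}G(z-u)\le Ce^{-cs}.
\]
Let $N\to\infty$ and use $G_D\ge G_{\Lambda_s}$.

(b) Couple $\omega\sim\phi_D$ and $\omega'\sim\phi_{\Lambda_N}$ so that
$\omega\subset\omega'$, and put $s'=\lfloor3s/4\rfloor$. By (a) and
\eqref{eq:edge}, the two configurations agree on $E_{s'}$ except with
probability $Ce^{-cs}$. The probability that $\omega'$ joins $\Lambda_r$ to
$\partial\Lambda_{s'}$ is also at most $Ce^{-cs}$. Outside these two events,
$\omega$ and $\omega'$ have the same clusters meeting $\Lambda_r$. A uniform
even subgraph is sampled independently in each cluster, so the two even
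subgraphs can be coupled to agree on $E_r$. Let $N\to\infty$.
\end{proof}

\subsection{A single line}

\begin{lemma}\label{lem:volume}
If $m\ge1$ and $\Lambda_{2m}\subset D$, then for all vertices $a,b$ of $D$,
\[
\sum_{z\in\Lambda_m}G_D(a,z)G_D(z,b)\le Cm\,G_D(a,b).
\]
\end{lemma}

\begin{proof}
If $a=b$, the sum is at most $\chi$. If $G_D(a,b)=0$, the sum vanishes.
Otherwise sample $(\n_1,\n_2)$ from $\bP^{ab,\emptyset}$ and run the walk from
$a$ to $b$ in the odd part of $\n_1$. Let $X$ be the number of vertices of
$\Lambda_{2m}$ that it visits.

Order $k\ge1$ visited vertices by their first visits and apply
\eqref{eq:chain}. For $z_1,z_k\in\Lambda_{2m}$, Griffiths' inequalities give
$G_D(a,b)\ge x^{4dm}G_D(a,z_1)G_D(z_k,b)$. Hence
\[
\EE\binom Xk\le\sum_{z_1,\dots,z_k\in\Lambda_{2m}}
\frac{G_D(a,z_1)G_D(z_1,z_2)\cdots G_D(z_k,b)}{G_D(a,b)}
\le x^{-4dm}|\Lambda_{2m}|\chi^{k-1}.
\]
It follows that $\EE(1+\frac1{2\chi})^X\le1+x^{-4dm}|\Lambda_{2m}|$. By
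Jensen's inequality, $\EE X\le Cm$.

Let $F$ be the set of revealed edges, and let $U$ be the set of their
endpoints that lie in $\Lambda_{2m-1}$. Then $|U|\le(2d+1)X$. Suppose that
$z\in\Lambda_m$ is joined to $a$ in $\n_1+\n_2$. Since $a$ is an endpoint of
an edge of $F$, the vertex $z$ is joined in $D\setminus F$ to some
$w\in U\cup\partial\Lambda_{2m}$.

Given the walk, the restriction of $\n_1$ to $D\setminus F$ has law
$\bP^\emptyset_{D\setminus F}$. By \eqref{eq:switch}, the conditional
probability that $z\cc w$ in $D\setminus F$ is
$G_{D\setminus F}(z,w)G_D(z,w)\le G(w-z)$. Therefore
\[
\sum_{z\in\Lambda_m}\bP^{ab,\emptyset}[a\cc z]
\le(2d+1)\chi\,\EE X+\sum_{z\in\Lambda_m}\sum_{w\in\partial\Lambda_{2m}}G(w-z)
\le Cm .
\]
Now apply \eqref{eq:onept}.
\end{proof}

\begin{proposition}\label{prop:line}
If $\Lambda_n\subset D$ and $|a|,|b|\ge n\ge1$, then
\[
G_D(a,0)G_D(0,b)\le Cn^{-(d-1)/2}\,G_D(a,b).
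\]
\end{proposition}

\begin{proof}
By Griffiths' inequality we may assume that $n$ is large. Put
$m=\lfloor\epsilon n\rfloor$, with $\epsilon\in(0,1/4)$ a constant. For
$u,v\in\Lambda_{2m}$ we have $G(v-u)\ge x^{4dm}$. So Lemma~\ref{lem:free}(a)
shows that, if $\epsilon$ is small enough,
\begin{equation}\label{eq:half}
G_D(u,v)\ge\tfrac12G(v-u)\qquad(u,v\in\Lambda_{2m}).
\end{equation}

The walk from $0$ to $a$ visits $\partial\Lambda_j$ for every
$j\in(m,2m]$. By \eqref{eq:visit},
\[
m\,G_D(a,0)\le\sum_{m<|z|\le2m}G_D(a,z)G(z).
\]
Let $|w|\le\sqrt m$. By \eqref{eq:OZ1} and \eqref{eq:half}, each $z$ in this
sum satisfies $G(z)\le C\sqrt{G_D(z,w)G_D(z,-w)}$. The Cauchy--Schwarz
inequality and Lemma~\ref{lem:volume} give
\begin{align*}
m\,G_D(a,0)&\le C\Big(\sum_{z\in\Lambda_{2m}}G_D(a,z)G_D(z,w)\Big)^{1/2}
\Big(\sum_{z\in\Lambda_{2m}}G_D(a,z)G_D(z,-w)\Big)^{1/2}\\
&\le Cm\sqrt{G_D(a,w)G_D(a,-w)} .
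\end{align*}
The same holds with $b$ in place of $a$. So the function
$f(w)=G_D(a,w)G_D(w,b)$ satisfies
\[
f(0)\le C\sqrt{f(w)f(-w)}\le C\big(f(w)+f(-w)\big).
\]
Sum over $|w|\le\sqrt m$ and apply Lemma~\ref{lem:volume} once more. We get
$m^{d/2}f(0)\le C\sqrt m\,G_D(a,b)$, as required.
\end{proof}

\subsection{Boundedly many sources}
Under $\ell_D^A$, run the walk from the first current source, in
lexicographic order, with the other current sources as target. Repeat until no
source is left. Let $\rho$ be the minimum of $|z|$ over all visited vertices,
with $\rho=\infty$ if $A=\emptyset$.

\begin{lemma}\label{lem:few}
Suppose that $\Lambda_n\subset D$, $A\cap\Lambda_{n-1}=\emptyset$ and
$|A|\le K$. Then, with constants that may depend on $K$:
\begin{enumerate}
\item[(a)] $\ell_D^A[\rho\le s]\le C(s/\sqrt n)^{d-1}$ for all integers
$s\ge1$.
\item[(b)] If $2\le2r\le n$ and the event $\cE$ depends only on $E_r$, then
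\[
\big|\ell_D^A[\cE,\ \rho>2r]-\ell[\cE]\,\ell_D^A[\rho>2r]\big|
\le Ce^{-cr}n^{-(d-1)/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume $s\le n/2$. If $\rho\le s$, some walk visits a point
$z\in\partial\Lambda_s$. The endpoints of the walks form a pairing of $A$. For
every pairing, $\av{\sigma_A}_D$ is at least the product of $G_D$ over its
pairs. So by \eqref{eq:chain}, the probability that a given pairing occurs and
that the walk of a given pair $\{a,b\}$ visits $z$ is at most
$G_D(a,z)G_D(z,b)/G_D(a,b)$. This is at most $Cn^{-(d-1)/2}$, by
Proposition~\ref{prop:line} applied in the box
$z+\Lambda_{\lfloor n/2\rfloor}$. Sum over pairings, pairs and $z$.

(b) Every revealed edge has a visited endpoint. So, given the walks, the
unrevealed configuration is a sourceless loop model on a graph containing
$\Lambda_{\min(\rho-1,n)}$. By Lemma~\ref{lem:free}(b), the quantity in (b) is
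at most
\[
\sum_{2r<s\le n}Ce^{-cs}\,\ell_D^A[\rho=s]+Ce^{-cn}.
\]
Now use (a) and $n\ge2r$.
\end{proof}

\begin{lemma}\label{lem:reduce}
There is $K=K(d,x)$ such that the following holds for all large $n$ and all
$A\subset\partial\Lambda_n$ of even size. One can reveal edges of
$\eta\sim\ell^A_{\Lambda_n}$ in such a way that, except with probability
$Ce^{-cn}$, the conditional law of the unrevealed configuration is
$\ell^{A'}_{D'}$ with
\[
\Lambda_{\lceil n/2\rceil}\subset D',\qquad
A'\cap\Lambda_{\lceil n/2\rceil-1}=\emptyset,\qquad|A'|\le K.
\]
\end{lemma}

\begin{proof}
We first describe a step that halves a bound on the number of sources. Suppose
that the current law is $\ell_D^S$, where $\Lambda_m\subset D$, $m\le n$,
$S\subset\partial\Lambda_m$ and $|S|\le k\le2|\Lambda_n|$.

Among any $j\ge2$ points of $\Lambda_m$, two are at distance at most
$Cnj^{-1/d}$. Pairing points greedily, we find a pairing of $S$ of total
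$\ell^1$ length at most $Cnk^{1-1/d}$. By Griffiths' inequalities,
\begin{equation}\label{eq:pairing}
\av{\sigma_S}_D\ge\exp(-Cnk^{1-1/d}).
\end{equation}

Let $1\le w<m$ be an integer. Go through the points $a\in S$ in order. If $a$
is still a source, run the walk from $a$ whose target consists of
$\Lambda_{m-w}$ and the other current sources, and call its endpoint $z_a$.
Otherwise put $z_a=a$. No edge of $E_{m-w}$ is revealed. The final source set
$S'$ lies in $\partial\Lambda_{m-w}$, and each of its points is some $z_a$. So
$|S'|>k/2$ implies $\sum_a|z_a-a|\ge wk/2$.

By \eqref{eq:chain}, a given family $(z_a)_{a\in S}$ has probability at most
$\prod_aG(z_a-a)/\av{\sigma_S}_D$. Choose $\kappa>0$ with
$\chi_\kappa=\sum_zG(z)e^{\kappa|z|}<\infty$. By \eqref{eq:pairing} and the
bound $k\le Cnk^{1-1/d}$,
\[
\ell_D^S[|S'|>k/2]\le\frac{e^{-\kappa wk/2}\chi_\kappa^k}{\av{\sigma_S}_D}
\le\exp\big(C_1nk^{1-1/d}-\kappa wk/2\big).
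\]
This is at most $e^{-n}$ if $w=\lceil C_2nk^{-1/d}\rceil$, where
$C_2=2(C_1+1)/\kappa$.

Choose $I$ with $|\Lambda_n|\le2^I\le2|\Lambda_n|$. Starting from $m=n$,
perform the step with $k=2^i$ for $i=I,I-1,\dots,i_0+1$. The sum of the widths
$w$ is at most $I+C_2n\sum_{i>i_0}2^{-i/d}$. This is at most $n/2$ if $i_0$ is
a large enough constant and $n$ is large. The probability that some step fails
is at most $Ie^{-n}$. Take $K=2^{i_0}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rate}}

\emph{Upper bound.} We may assume that $r\le\sqrt n$ and that $n$ is large. It
is enough to consider $\ell^A_{\Lambda_n}$. Apply Lemma~\ref{lem:reduce}. For
each pair $(D',A')$ that it produces, the two parts of Lemma~\ref{lem:few},
with $\lceil n/2\rceil$ in place of $n$, give
\[
\|\ell^{A'}_{D'}-\ell\|_r\le\ell^{A'}_{D'}[\rho\le2r]+Cn^{-(d-1)/2}
\le C(r/\sqrt n)^{d-1}.
\]
Averaging over $(D',A')$ and adding the error $Ce^{-cn}$ proves the upper
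bound. This also proves Theorem~\ref{thm:main} for $x<x_c$.

\emph{Lower bound.} Let $2\le r\le\sqrt n$, $a=-ne_1$ and $b=ne_1$. By
\eqref{eq:OZ2} there is a constant $\lambda\ge1$, independent of $n$, such
that
\[
\sum_{z\perp e_1,\ |z|>\lambda\sqrt n}\frac{G(z-a)G(b-z)}{G(b-a)}\le\frac14 .
\]
Take $D=\Lambda_N$, with $N\ge n+\lambda\sqrt n$ so large that
$G_D(a,b)\ge G(b-a)/2$. The walk from $a$ to $b$ must visit $e_1^\perp$. By
\eqref{eq:visit}, it visits
$\Sigma=\{z\in\Z^d:z\perp e_1,\ |z|\le\lambda\sqrt n\}$ with probability at
least $1/2$.

Cover $\Sigma$ by at most $C(\sqrt n/r)^{d-1}$ boxes of radius
$\lfloor r/2\rfloor$ centred in $\Sigma$. One of them is visited with
probability at least $c(r/\sqrt n)^{d-1}$. Translate $D$, $a$ and $b$ so that
its centre is the origin. After this translation, $\Lambda_n\subset D$,
$|a|,|b|\ge n$ and
\[
\ell_D^{ab}[\rho\le r/2]\ge c(r/\sqrt n)^{d-1}.
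\]

Let $\cE$ be the event that $\eta\cap E_r$ joins
$\Lambda_{\lfloor r/2\rfloor}$ to $\partial\Lambda_r$. It occurs whenever
$\rho\le r/2$. Also $\ell[\cE]\le\phi[\cE]\le Ce^{-cr}$. By
Lemma~\ref{lem:few},
\begin{align*}
\ell_D^{ab}[\cE]-\ell[\cE]
&\ge\ell_D^{ab}[\rho\le r/2]-\ell[\cE]\,\ell_D^{ab}[\rho\le2r]
-Ce^{-cr}n^{-(d-1)/2}\\
&\ge(c-Ce^{-cr})(r/\sqrt n)^{d-1}.
\end{align*}
This proves the lower bound for $r\ge r_0$, with $r_0$ a large constant. \qed

\section{Proof of Corollary~\ref{cor}}

(a) Choose a finite edge set $\gamma$ with $\partial\gamma=B$, and let
$\Phi(\eta)=x^{|\gamma\setminus\eta|-|\gamma\cap\eta|}$. This is a local
function. If $D$ contains $\gamma$, the bijection $\eta\mapsto\eta\sd\gamma$
gives
\[
\av{\sigma_A\sigma_B}_D/\av{\sigma_A}_D=\ell^A_D[\Phi].
\]
Taking $A=\emptyset$ and $D\uparrow\Z^d$ gives $\ell[\Phi]=\av{\sigma_B}>0$.
Fix $r$ with $\gamma\subset E_r$, and let $n\ge r$. For $A$ outside
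$\Lambda_n$, letting $D\uparrow\Z^d$ gives
\[
\big|\av{\sigma_A\sigma_B}/\av{\sigma_A}-\av{\sigma_B}\big|
\le\|\Phi\|_\infty\,\delta_x(r,n).
\]
Apply Theorem~\ref{thm:main}.

(b) Let $A\subset\partial\Lambda_N$ have even size. Pair its points by paths
in $E_N$, and also by paths outside $E_N$. The sum of all these paths modulo
two is a finite even subgraph $\zeta$ with $\partial(\zeta\setminus E_N)=A$.
If $N'>N$ and $\zeta\subset E_{N'}$, the Gibbs property gives
\[
\ell[A_N=A]\ge\ell[\eta\cap E_{N'}=\zeta]
=x^{|\zeta|}\,\ell[\eta\cap E_{N'}=\emptyset]>0 .
\]
Conditionally on $\{A_N=A\}$, the law on $E_N$ is $\ell^A_{\Lambda_N}$. So
exponential ratio weak mixing, applied with $\cE'=\{A_N=A\}$, would make
$\delta_x(r,N)$ decay exponentially in $N$ for each $r$. This contradicts
Theorem~\ref{thm:rate}.

(c) The gauge theory has variables $U_f\in\{\pm1\}$ on the edges of $\Z^3$.
Its formal weight is $\exp(J\sum_pU_p)$, where $U_p$ is the product of the
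variables around the plaquette $p$. Gibbs measures exist by compactness. Let
$\nu$ be one of them.

Let $\eta(U)$ be the set of edges of the dual lattice that cross plaquettes
with $U_p=-1$. It has no sources. Flipping one variable $U_f$ adds an
elementary dual square to $\eta$ modulo two, and every finite even subgraph
$\zeta$ is a finite sum of such squares. The Gibbs property of $\nu$ therefore
gives, with $x=e^{-2J}$ and for every bounded measurable $\varphi$,
\[
\nu[\varphi(\eta\sd\zeta)]
=\nu\big[\varphi(\eta)\,x^{|\zeta\setminus\eta|-|\zeta\cap\eta|}\big].
\]
This says that the law of $\eta$ is a Gibbs measure of the loop O(1) model. By
Theorem~\ref{thm:main}, that law is $\ell$.

A gauge transformation multiplies $U_f$ by $s_us_v$, where $u,v$ are the
endpoints of $f$ and $s\in\{\pm1\}^{\Z^3}$. If $s=1$ outside a finite set, the
transformation changes finitely many variables and preserves the energy, so it
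preserves $\nu$. By continuity, $\nu$ is invariant under the whole compact
gauge group. Since $\R^3$ is simply connected, two configurations with the
same $\eta$ differ by a gauge transformation. Hence, for any local function
$\varphi$ of $U$, its average $\bar\varphi$ over the gauge group is a function
of $\eta$. It follows that $\nu[\varphi]=\nu[\bar\varphi]=\ell[\bar\varphi]$,
which determines $\nu$. \qed

\end{document}
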